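\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lo}{\underline\theta}
\newcommand{\hi}{\overline\theta}
\newcommand{\Fb}{\overline F}
\newcommand{\Lb}{\overline L}
\newcommand{\B}{\mathcal B}
\newcommand{\Vs}{V^{\mathrm{sub}}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Optimal Insurance in a Monopoly without Regularity:\\ Corrected Virtual Values and the Limits of Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
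A monopolist sells insurance to a consumer with Dual Utility preferences whose risk attitude is private. Ghossoub, Li and Shi (2025) solved this problem when the virtual value of every loss layer is monotone in the type. We remove that hypothesis. All optimal menus follow the sign of one corrected virtual value. For smooth, strictly ordered families of distortions, the correction comes from a single finite measure on pairs of types, which gives necessary and sufficient conditions for optimality. Ironing each layer separately does not solve the problem. If each layer has at most $m$ intervals of positive virtual value, or if relative layer values are monotone on each of $m$ intervals of types, then ironing earns at least $1/m$ of the optimal profit. This fraction is best possible for every $m$. Finally, optimal menus are unique and layered for a class of analytic distortions, whatever the type density, whereas in general proportional coinsurance can be unavoidable.
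\end{abstract}

\section{Introduction}

The study of monopoly insurance under adverse selection goes back to Stiglitz (1977), and Chade and Schlee (2012) carried it beyond two types. With the Dual Utility of Yaari (1987), payoffs are linear in marginal coverage, so that general loss distributions become tractable. Gershkov et al.\ (2023) use this to treat hidden loss distributions. Ghossoub, Li and Shi (2025), henceforth GLS, treat hidden risk attitudes. The main theorem of GLS assumes that a virtual value $J_\theta(l)$ is non-decreasing in the type $\theta$ at each loss level $l$. It concludes that one should cover the layers where $J_\theta(l)>0$. The resulting menu is layered, and it is submodular: marginal coverage rises with the type. Andraos and Ghossoub (2026) have since characterized the menus that can be implemented, without optimizing over them.

When a scalar virtual value is not monotone, one irons it (Myerson, 1981; Toikka, 2011; Augias, 2026). Here, however, each loss layer is a separate good, and submodular menus amount to selling these goods separately. For comonotone values, Carroll (2017) observed that separate sales are optimal under regularity and can be suboptimal without it. Bergemann et al.\ (2021) give sufficient conditions with finitely many types. Yang (2026) obtains menus that are optimal for every type distribution when demand elasticities are suitably ordered. Kwak (2026), as reported by Mikami (2026), characterizes when separate pricing is optimal for every distribution of an ordered type. These results identify cases in which a simple menu is optimal. Our concern is what happens outside those cases.

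The difficulty is that incentive constraints between distant types may bind. With finitely many types, their multipliers define the virtual values of Cai, Devanur and Weinberg (2021), and our correction is modelled on that construction. The continuous duality theorems of Daskalakis, Deckelbaum and Tzamos (2017) and Kolesnikov et al.\ (2022) concern finitely many goods whose values have a joint density. In our market there is a continuum of goods, and values lie on a curve. For scalar allocations, Schottm\"uller (2015) and Araujo, Parra and Vieira (2026) handle non-local constraints under particular failures of single crossing.

This paper makes three contributions. First, Theorem~\ref{general} extends the sign rule of GLS to every market satisfying their standing assumptions. For smooth, strictly ordered families, Theorem~\ref{exact} shows that the dual problem is solved by one finite measure, and it characterizes all optimal menus. Neither theorem restricts the shape of $J$ or the pattern of binding constraints.

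Second, we disprove the natural conjecture that the theorem of GLS holds in general once each layer is ironed, and we find the exact worst-case loss. Theorem~\ref{factor} places the two known kinds of sufficient condition, single crossing and ordered elasticities, at level $m=1$ of a scale. At level $m$, the sharp guarantee is $1/m$.

Third, we examine the layered form. It survives for every type density in a class of analytic families (Corollary~\ref{layered}), but it fails in general (Proposition~\ref{coins}).

Section~\ref{market} describes the market, and Section~\ref{feasible} the feasible menus. Section~\ref{solution} characterizes the optimum. Section~\ref{cost} measures the cost of submodularity, and Section~\ref{conclusion} concludes. The Appendix contains the proofs.

\section{The Insurance Market}\label{market}

\subsection{Setup}
The loss takes values in $[0,\Lb]$ and has distribution function $H$. A contract consists of a premium $p\ge0$ and a non-decreasing, $1$-Lipschitz retention $R$ with $R(0)=0$. We describe $R$ by the \emph{marginal coverage} $x=1-R'\in[0,1]$. Write $\ip{x}{h}=\int_0^{\Lb}x(l)h(l)\,dl$. The insurer's expected profit on the contract is its \emph{loading} $\pi=p-\ip{x}{1-H}$.

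\subsection{Hidden Risk Attitudes}
The type $\theta\in\Theta=[\lo,\hi]$ has distribution $F$, survival function $\Fb$, and a density $f$ that is positive almost everywhere. Type $\theta$ has a distortion $g_\theta$, an increasing map of $[0,1]$ fixing $0$ and $1$. Its utility is $-p-\ip{1-x}{1-g_\theta\circ H}$. We keep the standing assumptions of GLS throughout.

\begin{assumption}\label{standing}
Each $g_\theta$ is differentiable and satisfies $g_\theta(s)\le s$. There is a constant $c$ such that $0\le g_r(s)-g_t(s)\le c(t-r)$ for all $s$ and all $r\le t$.
\end{assumption}

Set $v_\theta(l)=H(l)-g_\theta(H(l))\ge0$. Dots denote derivatives in the type, so $0\le\dot v\le c$. Relative to no insurance, type $\theta$ gains $\ip{x}{v_\theta}-\pi$ from a contract. We call $\ip{x}{v_\theta}$ the \emph{value} of the coverage. The virtual value of GLS is
\[
J_\theta(l)=v_\theta(l)-\frac{\Fb(\theta)}{f(\theta)}\,\dot v_\theta(l).
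\]

\subsection{Problem Formulation}
A menu is a family of contracts $(x_\theta,p_\theta)_{\theta\in\Theta}$, Borel in $(\theta,l)$. It leaves the surplus $u(\theta)=\ip{x_\theta}{v_\theta}-\pi_\theta$. It is individually rational (IR) if $u\ge0$, and incentive compatible (IC) if $u(t)\ge\ip{x_r}{v_t}-\pi_r$ for all $r,t$. A \emph{feasible} menu is one that is both.

\begin{problem}\label{problem}
Maximize $V=\int_\Theta\pi_\theta\,dF(\theta)$ over feasible menus. Denote the supremum by $V^*$.
\end{problem}

A menu is \emph{layered} if $x_\theta(l)\in\{0,1\}$ almost everywhere. It is \emph{submodular} if $x_\theta(l)$ is non-decreasing in $\theta$ for each $l$. It \emph{follows the sign} of a function $G$ if, for almost every $(\theta,l)$,
\begin{equation}\label{sign}
\frac{\partial R_\theta(l)}{\partial l}=1-x_\theta(l)=
\begin{cases}0,&G_\theta(l)>0,\\ 1,&G_\theta(l)<0.\end{cases}
\end{equation}
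Theorem 4.3 of GLS states that if $J_\theta(l)$ is non-decreasing in $\theta$, then an optimal menu follows the sign of $J$ and is submodular.

\section{Characterization of Feasible Menus}\label{feasible}

For a Borel map $x:\Theta\times[0,\Lb]\to[0,1]$, define
\[
W(x)=\int_\Theta\ip{x_\theta}{J_\theta}\,dF(\theta),\qquad
D_x(r,t)=\int_r^t\ip{x_s-x_r}{\dot v_s}\,ds .
\]
In an IC menu, $D_x(r,t)$ is what type $t$ loses by taking the contract of type $r$. The first result is the usual envelope argument; compare Proposition 3.2 of GLS.

\begin{proposition}\label{envelope}
Every feasible menu satisfies
\[
u(\theta)=u(\lo)+\int_{\lo}^\theta\ip{x_s}{\dot v_s}\,ds,\qquad D_x\ge0,\qquad V=W(x)-u(\lo).
\]
Conversely, if $D_x\ge0$ everywhere, then the premia
\begin{equation}\label{premium}
p_\theta=\ip{x_\theta}{1-g_\theta\circ H}-\int_{\lo}^\theta\ip{x_s}{\dot v_s}\,ds
\end{equation}
make $x$ a feasible menu with $u(\lo)=0$.
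\end{proposition}

Attach a bounded Borel \emph{weight} $\lambda(r,t)\ge0$ to the constraint $D_x(r,t)\ge0$. Let
\[
N_\lambda(\theta)=\iint_{r<\theta<t}[\lambda(r,t)-\lambda(t,r)]\,dr\,dt
\]
be the net weight on downward deviations that pass over $\theta$. Define
\begin{equation}\label{Jlambda}
J^\lambda_\theta=J_\theta+\frac{N_\lambda(\theta)}{f(\theta)}\,\dot v_\theta
-\frac1{f(\theta)}\int_\Theta(v_t-v_\theta)\lambda(\theta,t)\,dt,
\qquad \B(\lambda)=\iint (J^\lambda)^+\,dl\,dF .
\end{equation}
The correction charges part of the information rent of type $t$ directly to the contracts that tempt $t$, and removes that charge from the contracts in between.

\begin{proposition}\label{weak}
For every $x$ and every weight $\lambda$,
\begin{equation}\label{lagrange}
\iint xJ^\lambda\,dl\,dF=W(x)+\iint D_x\lambda\,dr\,dt .
\end{equation}
Hence every feasible menu satisfies
\begin{equation}\label{gap}
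\B(\lambda)-V=u(\lo)+\iint\big[(J^\lambda)^+-xJ^\lambda\big]\,dl\,dF+\iint D_x\lambda\,dr\,dt,
\end{equation}
and all three terms on the right are non-negative.
\end{proposition}

\section{Solution and Properties of Optimal Menus}\label{solution}

\subsection{Optimal Contracts without Regularity}

\begin{theorem}\label{general}
Under Assumption~\ref{standing} alone, the following hold.
\begin{enumerate}
\item Problem~\ref{problem} has a solution, and $V^*=\inf_\lambda\B(\lambda)$.
\item There are weights $\lambda_n$ such that $\B(\lambda_n)\to V^*$ and $J^{\lambda_n}$ converges almost everywhere to a finite function $J^*$.
\item Every optimal menu follows the sign of $J^*$ and has the premia \eqref{premium}.
\item A feasible menu with these premia is optimal if and only if both integrals in \eqref{gap} tend to zero along $(\lambda_n)$.
\end{enumerate}
\end{theorem}

Under the hypothesis of GLS one may take $\lambda_n=0$, and then $J^*=J$. In general the weights may blow up near the diagonal $r=t$. We next identify their limit.

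\subsection{An Exact Multiplier}

\begin{assumption}\label{smooth}
The derivatives $\partial_\theta g_\theta(s)$ and $\partial^2_\theta g_\theta(s)$ exist and are continuous on $\Theta\times[0,1]$. Moreover, $\partial_\theta g_\theta(s)<0$ for $0<s<1$, and $0<H<1$ on $(0,\Lb)$.
\end{assumption}

This assumption does not involve $F$. For $\psi\in C^2$, put
\[
Q\psi(r,t)=\int_0^1(1-\zeta)\,\psi''(r+\zeta(t-r))\,d\zeta .
\]
This equals $[\psi(t)-\psi(r)-(t-r)\psi'(r)]/(t-r)^2$ off the diagonal and $\psi''(r)/2$ on it. We write $Qv(r,t)$ for the function of $l$ obtained by applying $Q$ to $\theta\mapsto v_\theta(l)$. The normalization by $(t-r)^2$ is borrowed from the proof of the L\'evy--Khintchine formula.

\begin{definition}
A \emph{multiplier} is a finite Borel measure $\gamma\ge0$ on $\Theta^2$ for which there is a function $a$ of bounded variation on $\mathbb R$, zero outside $\Theta$, such that
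\begin{equation}\label{adef}
\int Q\psi\,d\gamma=\int\psi''(\theta)a(\theta)\,d\theta\qquad\text{for all }\psi\in C^2(\mathbb R).
\end{equation}
\end{definition}

The measure $\gamma$ determines $a$ almost everywhere. Let $F_\gamma$ be the sum of $F$ and the Lebesgue-singular part of $|da|+\gamma(\,\cdot\times\Theta)$. The \emph{corrected virtual value} $J^\gamma$ is defined by the identity of measures on $\Theta$
\begin{equation}\label{Jgamma}
J^\gamma_\theta\,F_\gamma(d\theta)=J_\theta\,F(d\theta)-\dot v_\theta\,da(\theta)-\int_{t\in\Theta}Qv(\theta,t)\,\gamma(d\theta,dt).
\end{equation}
Disintegrating $\gamma$ gives a version that is Borel in $(\theta,l)$. Set $\B(\gamma)=\iint(J^\gamma)^+\,dl\,dF_\gamma$.

The diagonal part of $\gamma$ prices the local second-order condition. To express this, define
\begin{align*}
a_0^+(\sigma)&=a(\sigma+)-\int_{\{r\le\sigma<t\}\cup\{t<\sigma<r\}}\frac{|t-\sigma|}{(t-r)^2}\,d\gamma,\\
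a_0^-(\sigma)&=a(\sigma-)-\int_{\{r<\sigma<t\}\cup\{t<\sigma\le r\}}\frac{|t-\sigma|}{(t-r)^2}\,d\gamma,\\
z_x(\theta)&=\ip{x_\theta}{\dot v_\theta}-\int_{\lo}^\theta\ip{x_s}{\ddot v_s}\,ds .
\end{align*}
For a smooth menu, $\dot z_x=\ip{\dot x}{\dot v}$. For $h$ of bounded variation on $\Theta$, let $\int a_0\,dh$ denote the Stieltjes integral that weights the left jumps $h(\sigma)-h(\sigma-)$ by $a_0^-$ and the rest of $dh$ by $a_0^+$.

\begin{lemma}\label{slack}
Let Assumption~\ref{smooth} hold and let $\gamma$ be a multiplier. The functions $a_0^\pm$ are bounded and non-negative, and the diagonal part of $\gamma$ has density $2a_0^+$. For every feasible menu, $z_x$ is non-decreasing and
\begin{equation}\label{gap2}
\B(\gamma)-V=u(\lo)+\iint\big[(J^\gamma)^+-xJ^\gamma\big]\,dl\,dF_\gamma
+\int_{r\ne t}\frac{D_x(r,t)}{(t-r)^2}\,d\gamma+\int a_0\,dz_x .
\end{equation}
\end{lemma}

\begin{theorem}\label{exact}
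Under Assumption~\ref{smooth}, $V^*=\min_\gamma\B(\gamma)$, and the minimum over multipliers is attained. A feasible menu is optimal if and only if there is a multiplier $\gamma$ such that:
\begin{enumerate}
\item the premia are given by \eqref{premium};
\item the sign rule \eqref{sign} holds with $G=J^\gamma$, almost everywhere for $F_\gamma\otimes dl$;
\item for $\gamma$-almost every $(r,t)$, type $t$ is indifferent between its own contract and that of type $r$;
\item $\int a_0\,dz_x=0$.
\end{enumerate}
Any minimizing multiplier serves for all optimal menus.
\end{theorem}

If $v_\theta(l)=\theta h(l)$, then $Qv=0$ and the correction reduces to $-h\,da$, as in Myerson's ironing. In general the same function $a$ must serve every layer. This is why the layers cannot be ironed independently.

\subsection{Properties of Optimal Menus}

The sign rule determines the menu wherever the corrected virtual value is non-zero. For some families, ties can be excluded without computing it.

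\begin{corollary}\label{layered}
Let $H$ be strictly increasing. Suppose that the functions $s\mapsto s-g_\theta(s)$ are real-analytic on $[0,1]$, and that their affine hull is finite-dimensional and does not contain $0$. Then, for every type density, the optimal menu is unique up to a null set of types, and almost every contract in it consists of finitely many fully covered layers.
\end{corollary}

An example is $g_\theta(s)=s-\frac13[(s-s^4)+\theta(s-s^3)+\phi(\theta)(s-s^2)]$ on $\Theta=[0,1]$, where $\phi:[0,1]\to[0,1]$ is any non-decreasing Lipschitz function.

Under the hypothesis of GLS, ties can always be broken so as to give a layered menu. This is no longer true without it.

\begin{proposition}\label{coins}
There is a market satisfying Assumption~\ref{standing}, with a uniform loss on $[0,1]$, in which every optimal menu gives the indemnity $l-R_\theta(l)=\frac12\min(l,\frac13)$ to a set of types of probability at least $1/6$. In particular, no optimal menu is layered.
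\end{proposition}

The next result is a converse to the theorem of GLS, for a fixed type distribution.

\begin{corollary}\label{converse}
Let Assumption~\ref{smooth} hold. Suppose that an optimal menu is submodular and gives distinct retentions to distinct types in an open interval $O\subset\Theta$. Then it follows the sign of the uncorrected $J$ on $O$. Hence, up to null sets, $\theta\mapsto J_\theta(l)$ changes sign at most once on $O$, from negative to positive.
\end{corollary}

The proofs of Theorems~\ref{general} and~\ref{exact} use nothing about $J$ except its integrability. They therefore also apply to the welfare problem in Section 6 of GLS, with weight $\alpha<1/2$ on consumers and any welfare distribution $F_\eta$. Up to a constant, that objective is $W(x)-(1-2\alpha)u(\lo)$, with $J$ replaced by $(1-\alpha)J+\alpha\Fb_\eta\dot v/f$.

\section{The Cost of Submodularity}\label{cost}

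Let $P_l(\theta)=\Fb(\theta)v_\theta(l)$. This is the profit from selling layer $l$ alone to the types above $\theta$.

\begin{proposition}\label{sub}
The largest profit of a feasible submodular menu is
\[
\Vs=\int_0^{\Lb}\max_\theta P_l(\theta)\,dl .
\]
It is attained by $x_\theta(l)=\one_{\{\theta\ge\tau(l)\}}$, where $\tau(l)$ is the smallest maximizer of $P_l$.
\end{proposition}

This is the menu that results from ironing each layer separately.

\begin{theorem}\label{factor}
Let $m\ge1$ be an integer. Then $V^*\le m\,\Vs$ under either of the following conditions, in which a null set of losses may be ignored.
\begin{enumerate}
\item[(a)] For each $l$, there is a union $E_l$ of at most $m$ intervals such that $J_\theta(l)\ge0$ for almost every $\theta\in E_l$ and $J_\theta(l)\le0$ for almost every $\theta\notin E_l$.
\item[(b)] We have $v_\theta(l)>0$ for $\theta>\lo$, and $(\lo,\hi]$ splits into $m$ intervals on each of which every ratio $\theta\mapsto v_\theta(l)/v_\theta(l')$ is monotone.
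\end{enumerate}
For every $m$, the factor $m$ cannot be lowered, even if (a) and (b) both hold and the type and the loss are uniformly distributed.
\end{theorem}

The hypothesis of GLS implies (a) with $m=1$. Condition (b) does not involve $F$, and for $m=1$ it is an elasticity ordering of the kind used by Yang (2026). We claim no novelty for $m=1$. The proof of (b) combines Yang's replacement of contracts by ordered ones with a running-maximum argument from Hart and Nisan (2019). The example uses Hart and Nisan's idea of widely separated scales. What is new in it is an alternating sequence of coarser and coarser partitions, which meets both (a) and (b) and approaches the exact constant.

\section{Conclusion}\label{conclusion}

Of the conclusions of the regular theory, the sign rule and the premium formula hold in general, once the virtual value accounts for non-local incentive constraints. Submodularity and the layered form do not. Insisting on submodularity can cost all but a fraction $1/m$ of the profit.

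These results have limits. The corrected virtual value comes from a convex minimization and is not given in closed form. A single multiplier is obtained only under Assumption~\ref{smooth}, and we do not know whether the singular part of $F_\gamma$ is ever needed. The two counterexamples satisfy Assumption~\ref{standing}, but not Assumption~\ref{smooth}, and their distortions are not convex.

\appendix
\section{Appendix}

\subsection*{Proof of Proposition~\ref{envelope}:}
Under IC, $u(t)=\max_r\{\ip{x_r}{v_t}-\pi_r\}$, so $u$ is Lipschitz. The map $\theta\mapsto v_\theta\in L^2$ has derivative $\dot v_\theta$ almost everywhere. The function $t\mapsto u(t)-\ip{x_\theta}{v_t}$ is minimal at $t=\theta$, so $u'(\theta)=\ip{x_\theta}{\dot v_\theta}$ almost everywhere. Given this formula for $u$,
\begin{equation}\label{Du}
D_x(r,t)=u(t)-u(r)-\ip{x_r}{v_t-v_r},
\end{equation}
and IC is equivalent to $D_x\ge0$. Fubini's theorem gives $\int u\,dF=u(\lo)+\int\Fb\ip{x}{\dot v}\,d\theta$, whence $V=W(x)-u(\lo)$.

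Conversely, \eqref{premium} gives $u(\theta)=\int_{\lo}^\theta\ip{x_s}{\dot v_s}ds\ge0$, and IC follows from \eqref{Du}. The premia are non-negative because $p_\theta\ge\pi_\theta=\ip{x_\theta}{v_{\lo}}+D_x(\theta,\lo)\ge0$. \qed

\subsection*{Proof of Proposition~\ref{weak}:}
By Fubini's theorem,
\[
\iint D_x\lambda\,dr\,dt=\int N_\lambda(\theta)\ip{x_\theta}{\dot v_\theta}\,d\theta-\iint\ip{x_r}{v_t-v_r}\lambda(r,t)\,dt\,dr .
\]
This is \eqref{lagrange}. Combining it with Proposition~\ref{envelope} gives \eqref{gap}. \qed

\subsection*{Proof of Theorem~\ref{general}:}
\emph{Step 1: penalization.} Let $\mathcal X$ be the set of $[0,1]$-valued elements of $L^\infty(\Theta\times[0,\Lb])$. It is compact and metrizable in the weak$^*$ topology, which agrees on $\mathcal X$ with the weak $L^2$ topology. The functional $W$ is continuous on $\mathcal X$, because $fJ\in L^1$. The map $x\mapsto D_x$ is bounded and linear between $L^2$ spaces. Writing $D^-=\max(-D,0)$, the convex functional $\|D_x^-\|_2^2$ is therefore lower semicontinuous on $\mathcal X$. Hence
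\[
W(x)-\tfrac n2\|D_x^-\|_2^2
\]
has a maximizer $x^n\in\mathcal X$. Comparison with $x=0$ gives $\|D^-_{x^n}\|_2^2\le2\|fJ\|_1/n$.

Put $\lambda_n=nD^-_{x^n}$, which is a bounded weight. Differentiating along segments from $x^n$ shows that $x^n$ maximizes $W(x)+\iint D_x\lambda_n$ over $\mathcal X$. By \eqref{lagrange}, this maximum is $\B(\lambda_n)$. Thus
\[
\B(\lambda_n)=W(x^n)-n\|D^-_{x^n}\|_2^2\le W(x^n).
\]
Pass to a subsequence with $x^n\to x$. Then $D_x\ge0$ almost everywhere and $\limsup\B(\lambda_n)\le W(x)$.

\emph{Step 2: repair on a null set.} Let $u(\theta)=\int_{\lo}^\theta\ip{x_s}{\dot v_s}ds$. Let $X(r)$ be the set of marginal coverages $\xi$ such that
\[
u(t)\ge u(r)+\ip{\xi}{v_t-v_r}\quad\text{for all }t .
\]
By continuity in $t$, we have $x_r\in X(r)$ outside a Borel null set. The set of marginal coverages is weak$^*$ compact and metrizable, and $X$ has a closed graph. So $X(r)$ is non-empty for every $r$, and $X$ has a Borel selection by the Kuratowski--Ryll-Nardzewski theorem. Use that selection on the null set. This changes neither $u$ nor $W(x)$, and now $D_x\ge0$ everywhere.

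Propositions~\ref{envelope} and~\ref{weak} give
\[
W(x)\le V^*\le\inf_\lambda\B(\lambda)\le\limsup\B(\lambda_n)\le W(x).
\]
This proves part 1, and it shows that $\B(\lambda_n)\to V^*$.

\emph{Step 3: the limit.} Taking $x\equiv1$ in \eqref{lagrange} gives $\iint J^\lambda\,dl\,dF=W(1)$. Therefore
\begin{equation}\label{L1}
\iint|J^{\lambda_n}|\,dl\,dF=2\B(\lambda_n)-W(1),
\end{equation}
which is bounded. By the theorem of Koml\'os (1967), a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function. Replace the $\lambda_n$ by the corresponding means. Since $\lambda\mapsto J^\lambda$ is affine and $\B$ is convex, part 2 follows.

Part 4 is now immediate from \eqref{gap}. For an optimal menu, \eqref{gap} also gives $u(\lo)=0$, and hence \eqref{premium}. Fatou's lemma gives $(J^*)^+-xJ^*=0$ almost everywhere, which is the sign rule. \qed

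\subsection*{Proof of Lemma~\ref{slack}:}
For bounded Borel $h$ and $r\ne t$, let $Th(r,t)=(t-r)^{-2}\int_r^t[h(s)-h(r)]\,ds$.

\emph{Step 1: the functions $a_0^\pm$.} Let $e^+_\sigma=\one_{(\sigma,\infty)}$ and $e^-_\sigma=\one_{[\sigma,\infty)}$. The integrals subtracted in the definition of $a_0^\pm$ are
\[
b^\pm(\sigma)=\int_{r\ne t}Te^\pm_\sigma\,d\gamma\ \ge0 .
\]
Substitute $\sigma=r+\zeta(t-r)$ in \eqref{adef}. This shows that the measure $a(\sigma)d\sigma$ equals $b^\pm(\sigma)d\sigma$ plus half the diagonal part of $\gamma$. So $b^\pm\le a$ almost everywhere, and the diagonal part has density $2a_0^+$.

For fixed $r\neq t$, the function $\sigma\mapsto Te^+_\sigma(r,t)$ is non-negative and right-continuous. Choose $\sigma_n\downarrow\sigma$ with $b^+(\sigma_n)\le a(\sigma_n)$. Fatou's lemma gives $b^+(\sigma)\le a(\sigma+)$. Left-continuity gives $b^-(\sigma)\le a(\sigma-)$ in the same way. Hence $0\le a_0^\pm\le\sup a$ everywhere.

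\emph{Step 2: integration by parts.} A function $h$ of bounded variation on $\Theta$ can be written, at every point, as
\[
h=h(\lo)+\int e_\sigma^+\,\nu^+(d\sigma)+\int e_\sigma^-\,\nu^-(d\sigma),
\]
where $\nu^-$ carries the left jumps of $h$ and $\nu^+$ the rest of $dh$. We have $\int da=0$ and $-\int e^\pm_\sigma\,da=a(\sigma\pm)=b^\pm(\sigma)+a_0^\pm(\sigma)$. Since $b^\pm$ is bounded, Fubini's theorem applies and yields
\begin{equation}\label{parts}
-\int_\Theta h\,da=\int_{r\ne t}Th\,d\gamma+\int a_0\,dh .
\end{equation}

\emph{Step 3: monotonicity of $z_x$.} Let $y(\theta)=\ip{x_\theta}{\dot v_\theta}$. For $r\ne t$,
\begin{equation}\label{DT}
0\le\frac{D_x(r,t)}{(t-r)^2}=Ty(r,t)-\ip{x_r}{Qv(r,t)} .
\end{equation}
Add the same inequality with $r$ and $t$ exchanged. This gives $(y(t)-y(r))/(t-r)\ge-C$, where $C=\sup_\theta\|\ddot v_\theta\|_1$. So $y$ has bounded variation, and $y(\theta)-\int_{\lo}^\theta y'$ is non-decreasing. Letting $t\to r$ in \eqref{DT} gives $y'(r)\ge\ip{x_r}{\ddot v_r}$ wherever $y'(r)$ exists. Hence $z_x$ is non-decreasing.

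\emph{Step 4: the identity.} By \eqref{Jgamma},
\[
\iint xJ^\gamma\,dl\,dF_\gamma-W(x)=-\int y\,da-\int\ip{x_r}{Qv(r,t)}\,d\gamma .
\]
By Step 1, the diagonal contributes $\int a_0^+\ip{x}{\ddot v}\,d\theta$ to the last integral. By \eqref{parts} with $h=y$ and by \eqref{DT}, the right side therefore equals
\[
\int_{r\ne t}\frac{D_x}{(t-r)^2}\,d\gamma+\int a_0\,dz_x .
\]
Since $V=W(x)-u(\lo)$, this proves \eqref{gap2}. \qed

\subsection*{Proof of Theorem~\ref{exact}:}
The four terms on the right of \eqref{gap2} are non-negative, and they vanish exactly under conditions 1--4. It therefore suffices to find a multiplier with $\B(\gamma)\le V^*$. Take weights with $\B(\lambda_n)\to V^*$, and set
\[
\gamma_n=(t-r)^2\lambda_n(r,t)\,dr\,dt,\qquad
k_n(\theta)=\int_\Theta(t-\theta)\lambda_n(\theta,t)\,dt-N_{\lambda_n}(\theta).
\]
Fubini's theorem and \eqref{Jlambda} give
\begin{align}
\int Q\psi\,d\gamma_n&=-\int_\Theta\psi'k_n\,d\theta\qquad(\psi\in C^2),\label{kn}\\
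f(\theta)J^{\lambda_n}_\theta&=f(\theta)J_\theta-k_n(\theta)\dot v_\theta-\int_\Theta Qv(\theta,t)(t-\theta)^2\lambda_n(\theta,t)\,dt.\label{Jn}
\end{align}

\emph{Bounds.} By Assumption~\ref{smooth}, $c_0=\min_\theta\|\dot v_\theta\|_1$ is positive. The proportional coverage $x^0_\theta\equiv(\theta-\lo)/(\hi-\lo)$ satisfies
\[
D_{x^0}(r,t)\ge\frac{c_0(t-r)^2}{2(\hi-\lo)} .
\]
By \eqref{lagrange}, $\iint D_{x^0}\lambda_n\le\B(\lambda_n)-W(x^0)$. So the masses $\gamma_n(\Theta^2)$ are bounded. Next, \eqref{Jn} gives
\[
c_0\|k_n\|_1\le\|fJ^{\lambda_n}\|_1+\|fJ\|_1+\gamma_n(\Theta^2)\sup_{r,t}\|Qv(r,t)\|_1,
\]
which is bounded by \eqref{L1}.

\emph{Passage to the limit.} Along a subsequence, $\gamma_n\to\gamma$ and $k_n\,d\theta\to\kappa$ weakly, where $\gamma\ge0$ is finite and $\kappa$ is a finite signed measure on $\Theta$. Since $Q\psi$ is continuous, \eqref{kn} gives $\int Q\psi\,d\gamma=-\int\psi'\,d\kappa$. The choice $\psi(\theta)=\theta$ shows that $\kappa(\Theta)=0$. Thus $a(\theta)=\kappa((-\infty,\theta])$ has bounded variation and vanishes outside $\Theta$. Integration by parts gives \eqref{adef}, so $\gamma$ is a multiplier.

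For each $l$, the functions $\dot v$ and $Qv$ are continuous in the types. By \eqref{Jn}, the measures $J^{\lambda_n}_\theta(l)F(d\theta)$ converge weakly to $J^\gamma_\theta(l)F_\gamma(d\theta)$. The mass of the positive part of a signed measure is weakly lower semicontinuous, being the supremum of its integrals against continuous $[0,1]$-valued functions. Fatou's lemma in $l$ now gives $\B(\gamma)\le\liminf\B(\lambda_n)=V^*$. \qed

\subsection*{Proof of Corollary~\ref{layered}:}
Let $\mathcal A$ be the affine hull. The set $\{h\circ H:h\in\mathcal A\}$ is a finite-dimensional affine space, so it is closed under almost everywhere convergence. It contains every $v_\theta$. Its direction space contains every $v_t-v_\theta$ and almost every $\dot v_\theta$. By \eqref{Jlambda}, it contains $J^{\lambda_n}_\theta$, and hence $J^*_\theta$, for almost every $\theta$.

Each $h\in\mathcal A$ is analytic on $[0,1]$ and not identically zero, so it has finitely many zeros. Since $H$ is strictly increasing, $h\circ H$ has finitely many zeros and sign changes. Part 3 of Theorem~\ref{general} now determines $x_\theta$ and $p_\theta$ for almost every $\theta$, and shows that $x_\theta$ is the indicator of a finite union of intervals. \qed

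\subsection*{Proof of Proposition~\ref{coins}:}
\emph{The market.} Let $H(l)=l$ and $\Theta=[1,5]$. Let $\Fb(\theta)=1/\theta$ on $[1,4]$ and $\Fb(\theta)=(5-\theta)/4$ on $[4,5]$. Let $A,B,C$ be the three open thirds of $[0,1]$, in order. Choose smooth functions $h_A,h_B,h_C$ of integral $1$, each positive on its own third and zero elsewhere. Define continuous non-decreasing functions $\phi_A,\phi_B,\phi_C$ by the table below.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$\theta\in$&$[1,2]$&$[2,3]$&$[3,4]$&$[4,5]$\\
\midrule
$\phi_A$&$3\theta-2$&$2\theta$&$4\theta-6$&$10$\\
$\phi_B$&$1$&$\theta-1$&$\theta-1$&$3$\\
$\phi_C$&$4\theta-4$&$4\theta-4$&$2\theta+2$&$10$\\
\midrule
sign of $J$ on $(A,B,C)$&$(-,+,-)$&$(0,-,-)$&$(-,-,+)$&$(+,+,+)$\\
\bottomrule
\end{tabular}
\end{center}
For $j\ge1$, choose $\beta_j\in C_c^\infty(3,4)$ with pairwise disjoint supports, each taking both signs, with $\|\beta_j\|_{C^j}\le2^{-j}$. Put $\mu_j=\int l^jh_A\,dl$ and
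\[
\omega_\theta(l)=\sum_{j\ge1}\beta_j(\theta)(l^j-\mu_j),\qquad
v_\theta=\varepsilon\big[(\phi_A(\theta)+\omega_\theta)h_A+\phi_B(\theta)h_B+\phi_C(\theta)h_C\big].
\]
Then $|\omega|,|\dot\omega|\le\frac12$ and $\int\omega_\theta h_A\,dl=0$. The derivative of $v/\varepsilon$ in $l$ is bounded, so $g_\theta(s)=s-v_\theta(s)$ satisfies Assumption~\ref{standing} for small $\varepsilon>0$. We have $J=v-\theta\dot v$ on $[1,4]$ and $J=v$ on $[4,5]$, which gives the signs in the table. From now on, money is measured in units of $\varepsilon$.

\emph{An optimal menu.} Consider four contracts, with the following surpluses.
\begin{center}
\begin{tabular}{lccccc}
\toprule
coverage&loading&$[1,2]$&$[2,3]$&$[3,4]$&$[4,5]$\\
\midrule
$\one_B$&$1$&$0$&$\theta-2$&$\theta-2$&$2$\\
$\frac12\one_A$&$2$&$\frac32(\theta-2)$&$\theta-2$&$2\theta-5$&$3$\\
$\one_C$&$7$&$4\theta-11$&$4\theta-11$&$2\theta-5$&$3$\\
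$1$&$20$&$7\theta-25$&$7\theta-25$&$7\theta-25$&$3$\\
\bottomrule
\end{tabular}
\end{center}
On the $i$th interval, the $i$th contract is a best choice and gives non-negative surplus. The resulting menu follows the sign of $J$ and has $u(1)=0$. By \eqref{gap} with $\lambda=0$, it is optimal, and every optimal menu has these two properties.

\emph{Coinsurance is forced.} Take any optimal menu and put $\xi_\theta=\ip{x_\theta}{h_A}$. The sign rule and the envelope formula give $u=0$ on $[1,2]$, $u'=2\xi$ almost everywhere on $[2,3]$, and $u'=2$ on $(3,4)$. Almost every type in $[1,2]$ buys $\one_B$ at loading $1$, so $u(\theta)\ge\theta-2$ on $[2,3]$. On that interval $v$ is affine in $\theta$, so $u$ is convex. Hence, outside a null set, $\xi$ is non-decreasing and at least $\frac12$ there.

For almost every $r\in(2,3)$,
\[
0\le D_x(r,4)=u(3)+2-u(r)-\xi_r(10-2r).
\]
Letting $r\uparrow3$ gives $\xi_{3-}\le\frac12$. So $\xi=\frac12$ almost everywhere on $[2,3]$.

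For almost every $r\in(2,3)$ and all $t\in[3,4]$, formula \eqref{Du} now reads $D_x(r,t)=-\ip{x_r}{\omega_th_A}$. This must be non-negative, and each $\beta_j$ takes both signs on its own support. Therefore $\ip{x_r}{(l^j-\mu_j)h_A}=0$ for all $j\ge1$. Together with $\xi_r=\frac12$, this says that $(x_r-\frac12)h_A$ is orthogonal to all polynomials. Hence $x_r=\frac12\one_A$ almost everywhere. The interval $[2,3]$ has probability $1/6$. \qed

\medskip
This example, like the one in the proof of Theorem~\ref{factor}, has finitely many kinks in $\theta$. They can be removed by relabelling the types with a smooth increasing homeomorphism that is flat at the kinks and has positive derivative elsewhere. This changes no profit and keeps the density positive almost everywhere.

\subsection*{Proof of Corollary~\ref{converse}:}
Let $\gamma$ be a minimizing multiplier. Suppose that the open interval between $r$ and $t$ meets $O$. Submodularity, separation on $O$ and $\dot v>0$ then give $D_x(r,t)>0$. By condition 3 of Theorem~\ref{exact}, $\gamma$ gives no mass to such pairs. Thus $a_0^\pm(\sigma)=a(\sigma\pm)$ for $\sigma\in O$, and $\gamma$ has no off-diagonal mass on $O\times\Theta$.

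For $r<t$ in $O$, Stieltjes integration by parts in each layer gives
\[
z_x(t)-z_x(r)=\int_0^{\Lb}\!\!\int_r^t\dot v_s(l)\,d_sx_s(l)\,dl\ \ge\ \ip{x_t-x_r}{\min_s\dot v_s}>0 .
\]
If $a(\sigma+)>0$ at some $\sigma\in O$, then $a_0^\pm$ is bounded away from zero on a subinterval of $O$. This contradicts condition 4. So $a=0$ almost everywhere on $O$, and both $da$ and the diagonal part of $\gamma$ vanish there. By \eqref{Jgamma}, $J^\gamma=J$ on $O$, and condition 2 completes the proof. \qed

\subsection*{Proof of Proposition~\ref{sub}:}
Since $P_l'(\theta)=-f(\theta)J_\theta(l)$ and $P_l(\hi)=0$, we have $\int_\theta^{\hi}J_s(l)\,dF(s)=P_l(\theta)$. For a submodular menu and $\zeta\in(0,1)$, the set $\{\theta:x_\theta(l)>\zeta\}$ is empty or an upper interval. Integrating over $\zeta$ gives $\int x_\theta(l)J_\theta(l)\,dF\le\max P_l$. The stated menu attains equality. It is Borel and satisfies $D_x\ge0$, so Proposition~\ref{envelope} applies. \qed

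\subsection*{Proof of Theorem~\ref{factor}:}
\emph{The bound under (a).} On an interval $[r,t]$ we have $\int_r^tJ_\theta(l)\,dF=P_l(r)-P_l(t)\le\max P_l$. Summing over the components of $E_l$ and integrating in $l$ gives $V^*\le\B(0)\le m\Vs$.

\emph{The bound under (b).} Fix a feasible menu and one of the $m$ intervals, $I$. It suffices to show that $\int_I\pi_\theta\,dF\le\Vs$.

Take $t_1<\dots<t_n$ in $I$, and write $v_k,x_k,\pi_k$ for the quantities at $t_k$. Rank the layers by $\iota=v_n/v_1$. Since ratios are monotone on $I$,
\begin{equation}\label{tp}
v_k(l)v_j(l')\le v_j(l)v_k(l')\qquad\text{whenever }j<k\text{ and }\iota(l)\le\iota(l').
\end{equation}
For each $j$, choose $c_j\in[0,\infty]$ and $\zeta_j\in[0,1]$ so that $\chi_j=\one_{\{\iota<c_j\}}+\zeta_j\one_{\{\iota=c_j\}}$ satisfies $\ip{\chi_j}{v_j}=\ip{x_j}{v_j}$.

We claim that $\ip{\chi_j}{v_k}\le\ip{x_j}{v_k}$ for $k>j$. The functions $\alpha=(\chi_j-x_j)^+$ and $\beta=(x_j-\chi_j)^+$ vanish outside $\{\iota\le c_j\}$ and $\{\iota\ge c_j\}$, respectively. Integrating \eqref{tp} against $\alpha(l)\beta(l')$ gives
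\[
\ip{\alpha}{v_k}\ip{\beta}{v_j}\le\ip{\alpha}{v_j}\ip{\beta}{v_k}.
\]
Here $\ip{\alpha}{v_j}=\ip{\beta}{v_j}$. If this number is positive, we cancel it. If it is zero, then $\chi_j=x_j$ almost everywhere. The claim follows in both cases.

Set $\chi_0=0$ and $\pi_0=0$. By IC, IR and the claim,
\[
\pi_k\le\pi_j+\ip{\chi_k-\chi_j}{v_k}\qquad(0\le j<k).
\]
Let $\bar\chi_k=\max_{j\le k}\chi_j$ and $M_k=\max_{j\le k}\pi_j$. The $\chi_j$ are totally ordered pointwise, so $\bar\chi_{k-1}=\chi_j$ for some $j<k$. Using that $j$ gives $M_k-M_{k-1}\le\ip{\bar\chi_k-\bar\chi_{k-1}}{v_k}$. Therefore
\[
\int_\Theta\max\big(\{0\}\cup\{\pi_k:t_k\le\theta\}\big)\,dF
=\sum_k\Fb(t_k)(M_k-M_{k-1})
\le\sum_k\ip{\bar\chi_k-\bar\chi_{k-1}}{\Fb(t_k)v_k}\le\Vs .
\]
Now let the finite set of types increase to a countable set whose points $(t,\pi_t)$ are dense in the graph of $\pi$ over $I$. Put $M(\theta)=\sup\{\pi_r^+:r\in I,\ r\le\theta\}$. In the interior of $I$, the limit of the integrands is at least $M(\theta-)$. Outside a countable set this equals $M(\theta)\ge\pi_\theta$. Monotone convergence gives the bound.

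\emph{Sharpness: the market.} Let the type and the loss be uniform on $[0,1]$. Use the coordinate $w=-\log(1-\theta)$, so that $\Fb=e^{-w}$. Fix an integer $K\ge3$. Put $\Delta=\log K$ and $n_i=K^{2(m-i)}$ for $1\le i\le m$.

Split $[0,1]$ into $n_1$ equal bands. For each band $b$, choose a smooth $h_b$ of integral $1/n_1$ that is positive inside the band and zero elsewhere. In \emph{round} $i$, divide the bands into $n_i$ equal groups of consecutive bands. Number the groups from left to right if $i$ is odd, and from right to left if $i$ is even. Let $j_i(b)\in\{1,\dots,n_i\}$ be the number of the group containing $b$. Set
\[
w_0=0,\qquad w_i=w_{i-1}+(n_i+1)\Delta,\qquad s_0(b)=0,\qquad s_i(b)=w_{i-1}+j_i(b)\Delta .
\]
Define a continuous non-decreasing function $\psi_b$ on $[0,\infty)$ as follows:
\begin{itemize}
\item on $[w_{i-1},w_{i-1}+\Delta]$, it rises linearly from $s_{i-1}(b)$ to $w_{i-1}+\Delta$, with slope at least $1$;
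\item on $[w_{i-1}+\Delta,w_i]$, it equals $\min(w,s_i(b))$;
\item beyond $w_m$, it is constant.
\end{itemize}
Let $v_\theta=\varepsilon\sum_be^{\psi_b(w)}h_b$. For small $\varepsilon>0$, the functions $g_\theta(s)=s-v_\theta(s)$ satisfy Assumption~\ref{standing}. Since $\psi_b(w)\le w$, with equality at $w=0$, Proposition~\ref{sub} gives $\Vs=\varepsilon$.

\emph{Sharpness: conditions (a) and (b).} Inside band $b$, the virtual value has the sign of $1-\psi_b'$. It is positive only on the $m$ intervals $(s_i(b),w_i)$, the last of which extends to infinity. So (a) holds.

Let band $b$ lie to the left of band $b'$. If $i$ is odd, then $s_{i-1}(b)\ge s_{i-1}(b')$ and $s_i(b)\le s_i(b')$. Hence $\psi_b'\le\psi_{b'}'$ throughout $[w_{i-1},w_i]$. If $i$ is even, all these inequalities are reversed. So (b) holds with these $m$ intervals, the last again extended to infinity.

\emph{Sharpness: the menu.} For each round $i$ and group $j$, put $s=w_{i-1}+j\Delta$ and $Z=\varepsilon e^s/n_i$. Offer a contract $(i,j)$ that fully covers that group of bands, at the loading $(1-2/K)Z$. Offer also the null contract, and assign each type its first best choice in a fixed ordering. This is a feasible menu, and loadings increase in the lexicographic order of $(i,j)$.

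Consider a type with $w\in[s,s+\Delta)$. It values contract $(i,j)$ at $Z$, and so gains $2Z/K$ from it. It values an earlier contract of the same round at no more than $e^{-\Delta}Z=Z/K$. It values a contract of an earlier round at no more than $\varepsilon e^w/(K^2n_i)\le Z/K$. This type therefore buys contract $(i,j)$ or a later one, and pays a loading of at least $(1-2/K)Z$.

The intervals $[s,s+\Delta)$ are disjoint, and each has probability $e^{-s}(1-1/K)$. Summing over the $n_i$ groups of each of the $m$ rounds gives
\[
V^*\ge m\Big(1-\frac1K\Big)\Big(1-\frac2K\Big)\Vs .
\]
Letting $K\to\infty$ completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{AG} Andraos, M. and M. Ghossoub (2026). Implementability in insurance markets with adverse selection. arXiv:2609.31959.
\bibitem{APV} Araujo, A., C. Parra and S. Vieira (2026). Monotone allocations without single-crossing: when to bunch and when to jump. arXiv:2608.19474.
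\bibitem{Au} Augias, V. (2026). Ironing without concavity. arXiv:2612.15823.
\bibitem{BBHS} Bergemann, D., A. Bonatti, A. Haupt and A. Smolin (2021). The optimality of upgrade pricing. \emph{Web and Internet Economics (WINE 2021)}.
\bibitem{CDW} Cai, Y., N. Devanur and S. M. Weinberg (2021). A duality-based unified approach to Bayesian mechanism design. \emph{SIAM Journal on Computing} 50.
\bibitem{Ca} Carroll, G. (2017). Robustness and separation in multidimensional screening. \emph{Econometrica} 85.
\bibitem{CS} Chade, H. and E. Schlee (2012). Optimal insurance with adverse selection. \emph{Theoretical Economics} 7.
\bibitem{DDT} Daskalakis, C., A. Deckelbaum and C. Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85.
\bibitem{GMSZ} Gershkov, A., B. Moldovanu, P. Strack and M. Zhang (2023). Optimal insurance: dual utility, random losses, and adverse selection. \emph{American Economic Review} 113.
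\bibitem{GLS} Ghossoub, M., B. Li and B. Shi (2025). Optimal insurance in a monopoly: dual utilities with hidden risk attitudes. arXiv:2504.01095.
\bibitem{HN} Hart, S. and N. Nisan (2019). Selling multiple correlated goods: revenue maximization and menu-size complexity. \emph{Journal of Economic Theory} 183.
\bibitem{KSTZ} Kolesnikov, A., F. Sandomirskiy, A. Tsyvinski and A. Zimin (2022). Beckmann's approach to multi-item multi-bidder auctions. arXiv:2203.06837.
\bibitem{Ko} Koml\'os, J. (1967). A generalization of a problem of Steinhaus. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 18.
\bibitem{Kw} Kwak (2026). Cited from the account in Mikami (2026, Section 1); the original was not consulted.
\bibitem{Mi} Mikami, S. (2026). Optimality of separate selling with finite-support values. arXiv:2611.06101.
\bibitem{My} Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
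\bibitem{Sc} Schottm\"uller, C. (2015). Adverse selection without single crossing: monotone solutions. \emph{Journal of Economic Theory} 158.
\bibitem{St} Stiglitz, J. (1977). Monopoly, non-linear pricing and imperfect information: the insurance market. \emph{Review of Economic Studies} 44.
\bibitem{To} Toikka, J. (2011). Ironing without control. \emph{Journal of Economic Theory} 146.
\bibitem{Yaari} Yaari, M. (1987). The dual theory of choice under risk. \emph{Econometrica} 55.
\bibitem{Yang} Yang, F. (2026). Screening frontiers. arXiv:2602.20087.
\end{thebibliography}

\end{document}
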